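\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Perfect Correlated Equilibrium in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distribution is a \emph{perfect correlated equilibrium} (PCE) in the sense of Dhillon and Mertens (1996) if it is induced by a perfect equilibrium of the game extended by some correlation device. Because the revelation principle fails, this definition ranges over arbitrarily large message spaces. We characterize PCE in every finite normal-form game by finitely many linear conditions that make no reference to messages. The characterization yields polynomial-time algorithms for deciding whether a distribution is a PCE and for finding one, although the corresponding recognition problem for perfect Nash equilibrium is NP-hard. The set of PCEs need not be closed, but its closure is a face of the correlated equilibrium polytope, and this face can also be computed in polynomial time.\\

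\noindent \textbf{Keywords:} Correlated Equilibrium, Perfection, Revelation Principle, Linear Programming

\noindent \textbf{JEL classification codes:} C63, C72
\end{abstract}

\maketitle

\section{Introduction}

Two basic ideas of noncooperative game theory are that players may act on correlated signals \citep{Aumann1974} and that they should guard against one another's mistakes \citep{Selten1975}. \citet{DM1996} combine them directly. A distribution over strategy profiles is a \emph{perfect correlated equilibrium} (PCE) if it results from a perfect equilibrium of the game extended by some correlation device. They also discovered the cost of this definition: it is not enough to consider devices that merely recommend actions. To show that a distribution is not a PCE, one must exclude every device of every size, and perfection under even a single device is a nonlinear condition. Is there a finite test for perfect correlated equilibrium?

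In this paper, we show that there is such a test for any number of players, and that it consists of linear programs.

Our main result (Theorem~\ref{thm:main}) states that a correlated equilibrium is a PCE if and only if the possible mistakes can be ranked so that a few linear systems are solvable at each rank. The systems are written in terms of the original game. The ranking does not have to be guessed, as it can be built greedily. Hence one can decide in polynomial time whether a distribution is a PCE, find a PCE, and compute the supremum of any linear objective over PCEs (Theorem~\ref{thm:poly}). To our knowledge, even decidability was open. By contrast, it is NP-hard to decide whether a pure Nash equilibrium of a three-player game is perfect \citep{HMS2010}. Allowing all correlation devices thus makes perfection easier to test than allowing none.

The idea is as follows. Conditional on the messages, players tremble independently. The logarithm of the probability of a joint mistake is therefore a sum, to which each of the players involved contributes a \emph{share}. A player knows her own message, so her incentive constraints remain valid when they are weighted by any positive function of her own tremble probability. This gives infinitely many necessary conditions. We show that only a few of them matter: those that record the mean shares, the smallest shares, and the largest trembles. The main work is to build an exact finite device from these few numbers.

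The rest of the paper is organized as follows. After reviewing the literature, we define PCE in Section~\ref{sec:prelim}. Section~\ref{sec:main} states the characterization and the iterative procedure. Section~\ref{sec:examples} shows that the set of PCEs need not be closed, and that shares exclude outcomes which other refinements accept. Proofs are collected in the Appendix.

\subsection*{Related Literature}
The closest results are those of \citet{DM1996} and \citet{CG2006}. Dhillon and Mertens fully characterize the \emph{approximately} perfect correlated equilibria, for which the device may change as the trembles vanish, but argue that PCE is the better concept. Chatterji and Govindan show that every PCE can be obtained with a message space consisting of finitely many copies of the strategy space. This restricts the form of the device but leaves the nonlinear perfection problem in place.

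Other work gains tractability by using a different concept. The acceptable correlated equilibrium (ACE) of \citet{Myerson1986} allows correlated trembles, with mistakes by larger groups less likely. \citet{LQS2022} restore the revelation principle by allowing subjective, message-dependent beliefs about trembles. Our starting point is \citet{KHM2025}, who point to arbitrary message spaces as an obstacle to applying PCE. They propose correlated perfect equilibrium (CPE), which perturbs the distribution of recommendations, and give a dual characterization and an iterative procedure for it. We obtain a linear characterization and an iterative procedure for the concept of Dhillon and Mertens itself. \citet{MG2021} study the computation of a related refinement in extensive-form games.

Several of our tools have antecedents. Lexicographic and semi-algebraic descriptions of perfection are due to \citet{BBD1991} and \citet{BZ1994}. The notion of positivity in Lemma~\ref{lem:series} corresponds to the tensor product of lexicographic cones studied by \citet{Wortel2018}. Lemma~\ref{lem:stage} constructs random variables with prescribed marginals and a constant sum, a problem known as joint mixability \citep{WW2016}. Our alternation between linear programs and precedence conditions resembles the algorithm of \citet{FH2015} for continuous Petri nets. We prove all the versions we need.

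\section{Preliminaries}\label{sec:prelim}

Fix a finite game with players $N=\{1,\dots,n\}$, $n\ge2$, action sets $S_i$, and payoffs $u_i:S\to\R$, where $S=\prod_iS_i$. A \emph{comparison} is a triple $c=(i,a,a')$ with distinct $a,a'\in S_i$. Its \emph{margin} under $\rho\in\Delta S$ is
\[
\gamma_c(\rho)=\sum_{s_{-i}}\rho(a,s_{-i})\bigl[u_i(a,s_{-i})-u_i(a',s_{-i})\bigr].
\]
The distribution $\rho$ is a \emph{correlated equilibrium} if all margins are nonnegative. We call $c$ \emph{strict} if $\gamma_c(\rho)>0$. Throughout, $c$ stands for $(i,a,a')$, and $cb$ stands for a comparison together with an action $b\in S_i\setminus\{a\}$.

\subsection*{Perfect Correlated Equilibrium}
A \emph{device} consists of finite message sets $M_i$ and a distribution $\mu$ on $\prod_iM_i$. Messages of probability zero are discarded. Player $i$ observes $m_i$ and plays a mixed action $\sigma_i(\cdot\mid m_i)$.

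\begin{definition}[\citealp{DM1996}]
A distribution $\rho\in\Delta S$ is a \emph{perfect correlated equilibrium} if there are a device $\mu$, a strategy profile $\sigma$, and completely mixed profiles $\sigma^k\to\sigma$ such that
\begin{enumerate}[label=(\roman*)]
\item $\rho(s)=\sum_m\mu(m)\prod_i\sigma_i(s_i\mid m_i)$ for every $s\in S$;
\item for all $i$, $m_i$ and $k$, each action in the support of $\sigma_i(\cdot\mid m_i)$ is a best response to $\sigma^k_{-i}$ conditional on $m_i$.
\end{enumerate}
\end{definition}

Note that $\mu$ does not depend on $k$. Every PCE is a correlated equilibrium. PCEs exist because perfect equilibria do, and they form a convex set because a device can announce a public lottery.

\section{A Linear Representation of Perfect Correlated Equilibrium}\label{sec:main}

Fix a correlated equilibrium $\rho$. An \emph{event} is a pair $e=(s,t)$ of distinct profiles with $\rho(s)>0$. We read it as ``$s$ is intended and $t$ is played.'' Its set of \emph{tremblers} is $D(e)=\{j:t_j\ne s_j\}$. The event is \emph{joint} if $|D(e)|\ge2$ and \emph{large} if $|D(e)|\ge3$. For $J\subseteq D(e)$, let $t^J=(t_J,s_{-J})$ and $e_J=(s,t^J)$. We abbreviate $e_{\{i\}}$ to $e_i$ and $e_{D(e)\setminus\{i\}}$ to $e_{-i}$.

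For $c=(i,a,a')$ and an event with $s_i=a$, put $D'=D(e)\setminus\{i\}$ and
\[
g_c(e)=\sum_{J\subseteq D'}(-1)^{|D'|-|J|}\bigl[u_i(a,t^J_{-i})-u_i(a',t^J_{-i})\bigr].
\]
Suppose the opponents intend $s_{-i}$ and tremble independently. Then $i$'s advantage from $a$ over $a'$ is a polynomial in their tremble probabilities, and $g_c(e)$ is the coefficient of the product of the probabilities of $t_j$, $j\in D'$.

A \emph{slot} is a pair $(e,i)$ with $e$ joint and $i\in D(e)$. We use vectors $w=(w_e)$ indexed by events and vectors $y=(y_{e,i})$ indexed by slots. An event vector is also regarded as a slot vector by setting $w_{e,i}=w_e$. A pair $(y,z)$ of slot vectors is \emph{matched} if $y_{e,i}=z_{e,j}$ and $y_{e,j}=z_{e,i}$ whenever $e$ has exactly two tremblers $i$ and $j$. Payoffs enter through the linear forms
\[
A_c(w)=\!\sum_{e:\,s_i=t_i=a}\! g_c(e)w_e,\quad
B_{cb}(w)=\!\sum_{\substack{e:\,s_i=a,\ t_i=b\\ D(e)=\{i\}}}\! g_c(e)w_e,\quad
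C_{cb}(y)=\!\sum_{\substack{e:\,s_i=a,\ t_i=b\\ e\text{ joint}}}\! g_c(e)y_{e,i}.
\]
The first is $i$'s incentive constraint averaged over her messages. The other two weight her messages by her probability of trembling to $b$.

We will rank the following \emph{items}: the events, the comparisons, and three copies of each pair $cb$. The ranks of the three copies are written $r_1(cb)$, $r_2(cb)$ and $r_3(cb)$.

\begin{definition}[Ranking]
A \emph{ranking} is a map $r$ from items to $\{0,1,2,\dots\}\cup\{\infty\}$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item The items of rank $0$ are exactly the strict comparisons.
\item If $r(e)<\infty$, then $r(e_J)<r(e)$ for $\emptyset\ne J\subsetneq D(e)$. If $r_2(cb)<\infty$, then $r(c)<r_2(cb)$.
\item If $c$ is not strict, then $r_1(cb)=\infty$ for all $b$. Moreover, for such $c$, either $r_2(cb)<\infty$ for all $b$, or $r(c)=r_2(cb)=r_3(cb)=\infty$ for all $b$.
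\end{enumerate}
The finite positive values of $r$ are its \emph{stages}.
\end{definition}

One can think of an event of rank $k$ as having probability of order $\eps^k$, and of a comparison of rank $k$ as being decided at that order. At stage $k$, we say that a number $x$ \emph{fits} a rank $\ell$ if
\[
x=0\ \text{ when }\ell>k,\qquad x>0\ \text{ when }\ell=k.
\]
Nothing is required when $\ell<k$. A slot vector $y$ is \emph{regular} at stage $k$ if each $y_{e,i}$ fits $r(e)$, and $C_{cb}(y)$ fits $r_2(cb)$ whenever $r_1(cb)\ge k$.

\begin{definition}[Certificate]
A ranking is a \emph{certificate} if the following hold at each of its stages $k$.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Probabilities.} There is an event vector $w$ such that each $w_e$ fits $r(e)$, each $A_c(w)$ fits $r(c)$, and each $B_{cb}(w)$ fits $r_1(cb)$.
\item \emph{Mean shares.} For this $w$, there is a slot vector $h$ such that $h$ and $w-h$ are regular and $\sum_{i\in D(e)}h_{e,i}=w_e$ for every joint event $e$.
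\item \emph{Smallest shares.} For every $M>0$, there is a matched pair $(y,z)$ of regular vectors such that $y_{e,i}\ge Mz_{e,j}$ whenever $e$ is large, $r(e)=k$, and $i\ne j$.
\item \emph{Largest trembles.} For every $M>0$, there is a matched pair $(\alpha,\beta)$ such that
\begin{itemize}
\item each $\alpha_{e,i}$ fits $r(e_i)$, and $C_{cb}(\alpha)$ fits $r_3(cb)$ whenever $r_1(cb)>k$;
\item each $\beta_{e,i}$ fits $r(e_{-i})$, and each $C_{cb}(\beta)$ fits $r(c)$;
\item $\alpha_{e_J,i}\ge M\alpha_{e,i}$ whenever $r(e_i)=k$ and $\{i\}\subsetneq J\subsetneq D(e)$.
\end{itemize}
\end{enumerate}
A certificate is \emph{complete} if $r(e)<\infty$ for every event, and $r_1(cb)<\infty$ for every strict $c$ and every $b$.
\end{definition}

Only the order of the ranks matters, so there are finitely many rankings to consider. The phrase ``for every $M$'' amounts to a short sequence of linear programs (Lemma~\ref{lem:order}). Our main result is the following.

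\begin{theorem}\label{thm:main}
A correlated equilibrium of a finite game is a perfect correlated equilibrium if and only if it has a complete certificate.
\end{theorem}

To interpret the conditions, suppose each trembler $j$ in an event of rank $k$ errs with probability about $\eps^{v_j}$, where $\sum_jv_j=k$. Her share is $v_j/k$. Condition (L1) is the incentive constraint at order $\eps^k$. Condition (L2) says that shares add up to one. Condition (L3) says that, with three or more tremblers, any one share is strictly smaller than the complement of any other. Condition (L4) reflects complete mixing: the messages that carry the largest trembles must also be exposed to every further mistake. Finally, completeness requires that a strict preference under $\rho$ remain strict at some message, and that this message, too, tremble to every action.

Theorem~\ref{thm:main} leads to an iterative procedure. Begin by giving rank $0$ to the strict comparisons. At each step, give the next rank to the largest set of items for which (R2) and (L1)--(L4) can be satisfied. This set can be found by linear programming. Ranking an item early never hinders a later step, because it only removes sign restrictions. When no more items can be ranked, check (R3). If it fails for a comparison $c$, prohibit the ranking of $c$ and of all copies of the pairs $cb$, and start again. Otherwise, $\rho$ is a PCE exactly when the resulting certificate is complete.

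\begin{theorem}\label{thm:poly}
In every finite game, there is a face $\Phi$ of the correlated equilibrium polytope such that
\[
\operatorname{relint}\Phi\ \subseteq\ \mathrm{PCE}\ \subseteq\ \Phi .
\]
For rational payoffs, each of the following can be done in time polynomial in the size of the input, with the game given by its payoff table and the number of players unrestricted:
\begin{enumerate}[label=(\roman*)]
\item deciding whether a given rational distribution is a PCE;
\item computing $\Phi$ and a PCE in its relative interior.
\end{enumerate}
\end{theorem}

In particular, the supremum of welfare over PCEs is the value of a linear program over $\Phi$. The characterization also determines the geometry of the solution concept.

\begin{corollary}\label{cor:geom}
The set of PCEs is a convex union of relative interiors of faces of the correlated equilibrium polytope. For fixed action sets, the set of pairs $(u,\rho)$ such that $\rho$ is a PCE of the game with payoffs $u$ is semi-algebraic.
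\end{corollary}

\subsection*{An Illustrative Example}

\begin{figure}[htbp]
\[
\begin{array}{c|ccc}
 & x_2 & y_2 & z_2\\ \hline
x_1 & 0,0 & 0,0 & 0,0\\
y_1 & 0,0 & 1,-2 & -2,1\\
z_1 & 0,0 & -2,1 & 1,-2
\end{array}
\]
\caption{The game of \citet{DM1996}.}
\label{fig:dm}
\end{figure}

We apply the test to the game in Figure~\ref{fig:dm}, which was analyzed by \citet[Proposition~10]{DM1996} and revisited by \citet{KHM2025}. No correlated equilibrium puts weight on $\{y_1,z_1\}\times\{y_2,z_2\}$, since total payoffs are negative there and each player can guarantee zero. Suppose $\rho$ puts weight on $(y_1,x_2)$ or $(z_1,x_2)$. The comparisons $d=(2,x_2,y_2)$ and $d'=(2,x_2,z_2)$ have margins $2\rho(y_1,x_2)-\rho(z_1,x_2)$ and $2\rho(z_1,x_2)-\rho(y_1,x_2)$. So both profiles have positive probability, and at least one of $d,d'$ is strict. The comparisons $c=(1,y_1,x_1)$ and $c'=(1,z_1,x_1)$ are not strict.

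Write $w_{yz}$ for the weight of the event in which $(y_1,x_2)$ is intended and $(y_1,z_2)$ is played, and similarly for the other three combinations. Then
\[
A_c=w_{yy}-2w_{yz},\quad A_{c'}=w_{zz}-2w_{zy},\quad B_{d'y_2}=2w_{zy}-w_{yy},\quad B_{dz_2}=2w_{yz}-w_{zz}.
\]
These four forms sum to zero. At the first stage that ranked any of the corresponding items, (L1) would make all four nonnegative and one of them positive. Hence $r_1(d'y_2)=r_1(dz_2)=\infty$, and no certificate is complete. The same argument applies with the players' roles exchanged. The only PCE is therefore $(x_1,x_2)$.

\section{Examples}\label{sec:examples}

Our first example shows that the second inclusion in Theorem~\ref{thm:poly} can be proper.

\begin{example}
Add to Figure~\ref{fig:dm} a third player who has actions $x_3,y_3$ and always receives zero. Under $x_3$, payoffs are unchanged. Under $y_3$, the only change is that player~2 receives $2$ from $x_2$. Let $\rho_\lambda$ be the product distribution in which player~1 mixes equally between $y_1$ and $z_1$, player~2 plays $x_2$, and player~3 plays $y_3$ with probability $\lambda$.

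At $\lambda=0$, the four forms above are unchanged, so $\rho_0$ is not a PCE. For $\lambda>0$, let the device recommend actions according to $\rho_\lambda$. Whenever it recommends $y_3$, let it also reveal the whole profile to player~2. In that case she trembles with probability $\eps$ to the action that bears the same letter as player~1's. All other trembles have probability $\eps^2$. Player~2 strictly prefers $x_2$ at each of her messages. Player~1 earns $\lambda\eps+O(\eps^2)$ by obeying, and at most zero by deviating. Thus $\rho_\lambda$ is a PCE for every $\lambda>0$, and the set of PCEs is not closed.
\end{example}

The second example shows the force of mean shares.

\begin{example}
Twelve players occupy a grid with four rows and three columns. Each has actions $0$, $+$ and $-$. Let $R_p=1$ if both other players in $p$'s row choose nonzero actions, and $R_p=0$ otherwise. Define $Q_p$ in the same way for the three other players in $p$'s column. Player $p$ receives $0$, $R_p-Q_p$ and $Q_p-R_p$ from her three actions. Thus $0$ is optimal exactly when she expects $R_p$ and $Q_p$ to be equal. Let $\rho$ be the point mass at which everyone plays $0$.

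This $\rho$ is a CPE. For that, we need completely mixed distributions converging to $\rho$ under which each player finds $0$ optimal when it is recommended. Start with the uniform distribution, under which $R_p$ has the larger mean. For each $p$, add just enough mass to a profile in which exactly her three column-mates choose nonzero actions. This balances $p$'s constraint and affects no other. Now normalize, and mix the result into $\rho$ with vanishing weight.

It is also an ACE. Let the set of trembling players be $D$ with weight $\eps^{|D|}$ if $D$ lies within a column, and with weight $\eps^{|D|+1}$ otherwise. Multiply the weights of the three-element subsets of columns by $\lambda$, and let trembling players choose uniformly. Every further tremble has relative probability $O(\eps)$. For a player who does not tremble, the weighted means of $R_p$ and $Q_p$ are $(2/3)^2\eps^3+O(\eps^4)$ and $\lambda(2/3)^3\eps^3+O(\eps^4)$. By symmetry, a single $\lambda$ near $3/2$ equates them for all players.

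However, $\rho$ is not a PCE. Suppose it had a complete certificate. The comparisons $c=(p,0,+)$ and $c'=(p,0,-)$ are not strict, and $C_{cb}=-C_{c'b}$. Hence $r_2(cb)=r_2(c'b)=\infty$, and $C_{cb}(w)=C_{cb}(h)=0$ at every stage. Here $g_c(e)$ is $-1$ if $D(e)\setminus\{p\}$ is the rest of $p$'s row, $+1$ if it is the rest of her column, and zero otherwise. Summing over $b$, we obtain
\[
\sum_{D(e)=\text{row of }p}w_e=\sum_{D(e)=\text{column of }p}w_e,
\qquad
\sum_{D(e)=\text{row of }p}h_{e,p}=\sum_{D(e)=\text{column of }p}h_{e,p}.
\]
Consider the first stage that ranks an event whose tremblers form a row or a column. The first equation shows that all rows and columns have the same total weight $W>0$. Summing the second over $p$ and using (L2) gives $4W=3W$, a contradiction.
\end{example}

\section{Conclusion}

Although PCE has no revelation principle, it shares two of the main benefits that this principle brings to correlated equilibrium: a description by linear conditions and a polynomial-time algorithm. The certificate takes the place of the device.

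Our algorithms return distributions and certificates. The proof of Theorem~\ref{thm:main} also constructs a device, but we do not claim that it has polynomial size. Nor do we claim that the conditions defining a certificate are irredundant. It would be interesting to know whether a similar representation exists for proper equilibria of extended games.

\newpage
\appendix
\section{Omitted Proofs}

We write $\N=\{1,2,\dots\}$ and $|v|=\sum_jv_j$. Vectors are ordered coordinatewise, and $[X^v]F$ denotes a coefficient of a power series $F$. The \emph{exponents} of $F$ are the $v$ with $[X^v]F\ne0$. Its \emph{order} is the least $|v|$ among them, or $\infty$ if $F=0$. Let $U(F)$ be the set of integer vectors lying weakly above some exponent. We call $F$ \emph{positive} if the coefficients at all minimal exponents are positive; this includes $F=0$. If $F$ and $F'$ are positive, then so is $F+F'$, and $U(F+F')=U(F)\cup U(F')$.

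\subsection*{From Devices to Power Series and Back}
A \emph{system} assigns to each event $e$ a power series $F_e$ in the variables $(X_j)_{j\in D(e)}$, convergent near zero, with exponents in $\N^{D(e)}$. Define
\begin{align*}
G_c(Y)&=\gamma_c(\rho)+\sum_{e:\,s_i=t_i=a}g_c(e)F_e(Y,\dots,Y),\\
G_{cb}(X,Y)&=\sum_{e:\,s_i=a,\ t_i=b}g_c(e)F_e(X;Y),
\end{align*}
where $F_e(X;Y)$ means that $X_i=X$ and all other variables equal $Y$. The system \emph{supports} $\rho$ if:
\begin{enumerate}[label=(P\arabic*)]
\item All $F_e$, $G_c$ and $G_{cb}$ are positive, and no $F_e$ is zero.
\item For $\emptyset\ne J\subseteq D(e)$, the projection of $U(F_e)$ on the coordinates in $J$ is $U(F_{e_J})$.
\item The least $Y$-exponent in $G_{cb}$ equals the order of $G_c$. In particular, one is zero if and only if the other is.
\end{enumerate}

\begin{lemma}\label{lem:series}
Every PCE is supported by a system. Every correlated equilibrium supported by a system of polynomials is a PCE.
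\end{lemma}

\begin{proof}
Consider a device inducing $\rho$ in which each message $m_j$ has a pure intended action $s_j(m_j)$. Suppose $j$ trembles to $b\ne s_j(m_j)$ with probability $x_j(b\mid m_j;\eps)$, a power series vanishing at zero. Put
\begin{equation}\label{eq:F}
F_e=\sum_{m:\,s(m)=s}\mu(m)\prod_{j\in D(e)}x_j(t_j\mid m_j;X_j).
\end{equation}
For a message $m_i$ with intended action $a$, let $\Gamma_c(m_i;\eps)$ be the probability of $m_i$ times the conditional advantage of $a$ over $a'$. Expanding in the opponents' trembles gives
\begin{equation}\label{eq:G}
G_c(Y)=\sum_{m_i}\Gamma_c(m_i;Y),\qquad G_{cb}(X,Y)=\sum_{m_i}x_i(b\mid m_i;X)\,\Gamma_c(m_i;Y).
\end{equation}

Now let $\rho$ be a PCE. We may assume that $\sigma$ is pure. Indeed, choose $\eta_k\downarrow0$ so that $\tau^k_i=\sigma^k_i-(1-\eta_k)\sigma_i$ is strictly positive. Let the device draw $a$ from $\sigma_i(\cdot\mid m_i)$, independently across players, and send $(m_i,a)$. At that message use $(1-\eta_k)\delta_a+\tau^k_i(\cdot\mid m_i)$. No player's beliefs about her opponents' actions change.

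The completely mixed profiles against which the intended actions are optimal form a semi-algebraic set with $\sigma$ in its closure. By the curve selection lemma \citep[Section~8.1]{BCR1998}, there is an analytic curve that equals $\sigma$ at $\eps=0$ and lies in this set for small $\eps>0$. Along it, each $x_j$ is positive and nonzero, and each $\Gamma_c$ is positive. A product of positive nonzero series in distinct single variables has one minimal exponent, with positive coefficient. So (P1)--(P3) follow from \eqref{eq:F} and \eqref{eq:G}.

Conversely, take a supporting system of polynomials, and let $L$ bound all coordinates of its exponents. For $\kappa>0$, put $p_q(X)=X^q-\kappa X^{q+1}$ for $1\le q<L$, and $p_L(X)=X^L$. Then $X^v=\sum_{q=v}^L\kappa^{q-v}p_q(X)$. The coefficient of $\prod_jp_{q_j}(X_j)$ in $F_e$ and the coefficient of $p_q(X)$ in $G_{cb}$ are therefore
\[
\hat F_e(q)=\sum_{v\le q}\kappa^{|q|-|v|}[X^v]F_e,\qquad \hat G_{cb}(q;Y)=\sum_{v\le q}\kappa^{q-v}[X^v]G_{cb}.
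\]
Fix $\kappa$ large. By (P1), $\hat F_e(q)>0$ if $q\in U(F_e)$, since the highest power of $\kappa$ comes from minimal exponents. Otherwise $\hat F_e(q)=0$. For the same reason, each $\hat G_{cb}(q;\cdot)$ is positive. By (P3), its order is at least that of $G_c$, with equality when $q=L$. For the rest of this proof we also allow the trivial events $(s,s)$ with $\rho(s)>0$, setting $\hat F_{(s,s)}=\rho(s)$.

A player who intends $a$ receives either a message $(a,\emptyset)$ or a message $(a,b,q)$ with $b\ne a$ and $1\le q\le L$. At either kind of message she trembles to every other action with probability $\theta p_L(\eps)$. At $(a,b,q)$ she trembles to $b$ with additional probability $p_q(\eps)/\lambda$. Here $\theta,\lambda>0$ are small constants. For small $\eps>0$ these strategies are completely mixed, and the trembles vanish with $\eps$.

A message profile is then a pair $(e,q)$ with $q\in\{1,\dots,L\}^{D(e)}$. Say that $(e',q')$ \emph{extends} $(e,q)$ if $e=e'_J$ and $q=q'_J$ for some $J\subseteq D(e')$. Define
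\begin{align*}
\tilde F_e(q)&=\sum_{J\subseteq\{j:\,q_j=L\}}(-\theta)^{|J|}\,\hat F_{e_{D(e)\setminus J}}(q_{D(e)\setminus J}),\\
\mu(e,q)&=\sum_{(e',q')\text{ extends }(e,q)}(-1)^{|D(e')|-|D(e)|}\lambda^{|D(e')|}\tilde F_{e'}(q').
\end{align*}
By inclusion--exclusion, the extensions of $(e,q)$ have total $\mu$-weight $\lambda^{|D(e)|}\tilde F_e(q)$. In particular, the intended profile has distribution $\rho$. A second inclusion--exclusion shows that the coefficient of $\prod_jp_{q_j}$ on the right of \eqref{eq:F} is $\hat F_e(q)$. So \eqref{eq:F} holds, and hence so does \eqref{eq:G}.

We check that $\mu\ge0$. By (P2), the set of pairs with $\hat F_e(q)>0$ is closed under deleting tremblers and under adding tremblers with coordinate $L$. Thus $\hat F_e(q)=0$ implies that every term in $\mu(e,q)$ vanishes. If $\hat F_e(q)>0$, then $\mu(e,q)/\lambda^{|D(e)|}\to\hat F_e(q)$ as $\theta,\lambda\to0$.

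Finally, comparing coefficients of $p_q(X)$ in \eqref{eq:G} gives
\[
\Gamma_c((a,b,q);Y)=\lambda\bigl[\hat G_{cb}(q;Y)-\theta\mathbf 1_{q=L}G_c(Y)\bigr].
\]
For small $\theta$, this is positive, with order at least that of $G_c$. For small $\lambda$, so is $\Gamma_c((a,\emptyset);Y)=G_c(Y)-\sum_{b,q}\Gamma_c((a,b,q);Y)$. All intended actions are therefore optimal for small $\eps$.
\end{proof}

We identify a homogeneous polynomial of degree $T$ with the signed measure given by its coefficients. Consider a family $(H_e)$ of such polynomials. Let $w_e$ be the total mass of $H_e$. For each slot, let $\nu_{e,i}(x)$ be the marginal mass of $\{v_i=x\}$. The contributions of the family to $G_c$ and $G_{cb}$ are, respectively,
\begin{equation}\label{eq:dict}
A_c(w)Y^T\qquad\text{and}\qquad B_{cb}(w)X^T+\sum_{0<x<T}C_{cb}(\nu(x))X^xY^{T-x}.
\end{equation}
Only masses and one-dimensional marginals appear here.

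\subsection*{Three Auxiliary Results}
Let $\mathcal K$ be a polyhedral cone. Fix finitely many linear forms that are nonnegative on $\mathcal K$, and a precedence relation among them. A finite sequence in $\mathcal K$ is \emph{orderly} if, whenever a form is positive at a term, each of its predecessors is positive at some earlier term. A form is \emph{reachable} if it is positive somewhere on an orderly sequence.

\begin{lemma}\label{lem:order}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item For every $M>0$, there is a point of $\mathcal K$ at which all the forms are positive and $f\ge Mf'$ whenever $f$ precedes $f'$.
\item All the forms are reachable, and hence are reached by a single orderly sequence.
\end{enumerate}
For rational data, the reachable forms can be found in polynomial time.
\end{lemma}

\begin{proof}
Orderly sequences can be concatenated. If $x^1,\dots,x^p$ reaches all forms, then $\sum_l\theta^lx^l$ verifies (a) for small $\theta>0$.

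Suppose (a) holds and the set $\mathcal F$ of unreachable forms is nonempty. Scale the points in (a) so that the forms in $\mathcal F$ sum to one, and let $M\to\infty$. A linear image of $\mathcal K$ is closed, so a limit point of the values of these forms is attained at some $x\in\mathcal K$. Every form with a predecessor in $\mathcal F$ belongs to $\mathcal F$ and vanishes at $x$. Appending $x$ to a sequence that reaches all the other forms therefore reaches a member of $\mathcal F$, a contradiction.

For the algorithm, set to zero each form that has a predecessor not yet reached. Find by linear programming the forms that can then be positive, and repeat until nothing changes.
\end{proof}

\begin{lemma}\label{lem:signed}
Let $|D|\ge3$, and let $U\subseteq\N^D$ be nonempty and closed upward. Put $\ell_i=\min_{v\in U}v_i$ and $\ell_{-i}=\min_{v\in U}|v_{-i}|$. The following holds for all large $T$. Suppose that $\nu_i$, $i\in D$, are signed measures on the integer intervals $[\ell_i,T-\ell_{-i}]$ with a common mass $m$, and that $\sum_i\sum_xx\nu_i(x)=Tm$. Then they are the marginals of a signed measure on $\Sigma=\{v\in U:|v|=T\}$.
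\end{lemma}

\begin{proof}
By linear duality, it suffices to show the following. If functions $f_i$ on these intervals satisfy $\sum_if_i(v_i)=0$ on $\Sigma$, then $f_i(x)=\kappa x+\kappa_i$ with $\kappa T+\sum_i\kappa_i=0$.

Choose points of $U$ attaining each $\ell_i$ and each $\ell_{-i}$, and let $Q$ bound their coordinates. Put $T'=T-(|D|-1)Q$. The set $\Sigma$ contains every $v$ with $|v|=T$ and all coordinates at least $Q$. For $i\ne j$ and $Q\le x<T'$, compare two such points that have $(v_i,v_j)=(x+1,Q)$ and $(x,Q+1)$ and agree elsewhere. They exist because $|D|\ge3$. We get $f_i(x+1)-f_i(x)=f_j(Q+1)-f_j(Q)$. So on $[Q,T']$ the functions have the required form, and after subtracting it we may assume that they vanish there.

For $\ell_i\le x<Q$, there is a point of $\Sigma$ with $v_i=x$ and all other coordinates nearly equal, hence in $[Q,T']$. So $f_i(x)=0$. For $T'<x\le T-\ell_{-i}$, there is a point of $\Sigma$ with $v_i=x$, and its other coordinates are below $(|D|-1)Q\le T'$. Again $f_i(x)=0$.
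\end{proof}

The next lemma is the heart of the proof. For events of rank $k$, it produces nonnegative measures, with all coordinates positive, that meet the constraints exactly.

\begin{lemma}\label{lem:stage}
Suppose (L1)--(L3) hold at stage $k$, with vectors $w$ and $h$. Then there are $T\in\N$ and signed measures $H_e$ on $\{v\in\N^{D(e)}:|v|=T\}$, of total mass $w_e$, such that:
\begin{enumerate}[label=(\alph*)]
\item $H_e=0$ if $r(e)>k$, and $H_e\ge0$ if $r(e)=k$.
\item Whenever $r_1(cb)\ge k$, the marginals satisfy, for all $x$, $C_{cb}(\nu(x))=0$ if $r_2(cb)>k$, and $C_{cb}(\nu(x))\ge0$ if $r_2(cb)=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a slot vector \emph{weakly regular} if it satisfies the conditions for regularity with $>$ replaced by $\ge$. Let $\mathcal K$ be the cone of matched pairs of weakly regular vectors. It is invariant under $(y,z)\mapsto(z,y)$. The pairs $(w-h,h)$ and $(w,w)$ are matched and regular. Fix $\delta>0$ so small that
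\[
(\bar y,\bar z)=(w-h-\delta w,\ h-\delta w)
\]
is also regular. Call a large event of rank $k$ \emph{new}, and write $d=|D(e)|-1\ge2$. For a new event, (L2) gives
\begin{equation}\label{eq:surplus}
\bar y_{e,i}-\sum_{j\ne i}\bar z_{e,j}=(d-1)\delta w_e>0 .
\end{equation}
Fix $\eta>0$ such that $\bar y_{e,i}>(1+\eta)\sum_{j\ne i}\bar z_{e,j}$ for all slots of new events.

We will place mass $\bar y$ near $0$, mass $\bar z$ near $T$, and mass $2\delta w$ uniformly in between.

\emph{Step 1: the ends of the interval.} For a new event, a trembler $j$, and an integer $u\ge d$, split $u$ among the other tremblers, in a fixed order, as
\[
\pi^j(u)=\bigl(\lfloor u/d\rfloor,\lfloor(u+1)/d\rfloor,\dots,\lfloor(u+d-1)/d\rfloor\bigr).
\]
These numbers sum to $u$. Given slot vectors $z(u)$, define the \emph{demand} in slot $(e,i)$ at $x$ as
\[
\operatorname{dem}_{e,i}(x)=\sum_{j\ne i}\ \sum_{u:\ \pi^j_i(u)=x}z_{e,j}(u).
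\]
We construct $R$ and pairs $(y(x),z(x))\in\mathcal K$, for $n\le x\le R$, that sum to $(\bar y,\bar z)$ and have two properties. First, $(y(R),z(R))$ is regular. Second, each slot of a new event has an interval $I_{e,i}=[a_{e,i},R]$, with $a_{e,i}\le R/n$, such that
\begin{equation}\label{eq:dem}
y_{e,i}>\operatorname{dem}_{e,i}\text{ on }I_{e,i},\qquad y_{e,i}=\operatorname{dem}_{e,i}=0\text{ outside }I_{e,i}.
\end{equation}

Apply Lemma~\ref{lem:order} to (L3), with $y_{e,i}$ preceding $z_{e,j}$ for new $e$ and $i\ne j$. This gives an orderly sequence $(y^l,z^l)_{l=1}^p$ in $\mathcal K$. Let $l(e,i)$ be the first $l$ with $y^l_{e,i}>0$, and put $a_{e,i}=n^{l(e,i)}$. Fix an integer $R_0\ge\max\{n^{p+1},1/\eta\}$. For each $l$, place $\theta^l(y^l,z^l)$ at every integer in $[n^l,R_0]$.

If $z^l_{e,j}>0$, then $l>l(e,i)$ for all $i\ne j$. So the demand created in slot $(e,i)$ lies in $[a_{e,i},R_0]$ and is $O(\theta^{l(e,i)+1})$. The mass $y_{e,i}$ at each point of that interval is at least $\theta^{l(e,i)}y_{e,i}^{l(e,i)}$. For small $\theta$, it strictly exceeds the demand. Let $(y^*,z^*)$ be $(\bar y,\bar z)$ minus the total mass placed so far. For small $\theta$, this pair is regular and $y^*_{e,i}>(1+\eta)\sum_{j\ne i}z^*_{e,j}$ for new events. Fix such a $\theta$.

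Now place $(y^*,z^*)/(x\Lambda)$ at each integer $x\in(R_0,R]$, where $\Lambda=\sum_{R_0<x\le R}1/x$. The additional demand lies in $[n^p,R]$. For given $i$, $j$ and $x$, at most $d$ integers $u$ satisfy $\pi^j_i(u)=x$, and all of them exceed $d(x-1)$. So the additional demand at $x$ is at most
\[
\frac{1}{(x-1)\Lambda}\sum_{j\ne i}z^*_{e,j}.
\]
For $x>R_0$, this is less than $y^*_{e,i}/(x\Lambda)$, because $x/(x-1)\le1+\eta$. For $x\le R_0$, it tends to zero as $R\to\infty$, so it is covered by the surplus already there. Fixing a large $R\ge nR_0$ gives \eqref{eq:dem}.

\emph{Step 2: the marginals.} For large $T$, define slot vectors $\nu(x)$ as follows. Place $y(x)$ at $x$ and $z(x)$ at $T-x$, and spread $2\delta w$ evenly over the integers in $(R,T-R)$. Then add $\xi/(T-2R)$ at $R$ and subtract it at $T-R$, where $\xi=\sum_xx\,(y(x)-z(x))$. The pair $(\xi,-\xi)$ lies in the linear span of $\mathcal K$, and $(y(R),z(R))$ is regular. So $(\nu(x),\nu(T-x))\in\mathcal K$ for all $x$ when $T$ is large. Moreover, $\nu$ is supported on $[n,T-n]$, and direct computation gives
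\[
\sum_x\nu(x)=w,\qquad\sum_xx\,\nu(x)=Th .
\]

It remains to find measures $H_e$ with these marginals; then (b) follows. Events with one trembler have no slots, and we take $H_e=w_e\delta_T$. For events with two tremblers, the marginals are reflections of each other and determine $H_e$, with the required sign. For large events of rank above $k$, take zero. For large events of rank below $k$, use (L2) and Lemma~\ref{lem:signed} with $U=\N^{D(e)}$.

\emph{Step 3: new events.} Fix a new event and drop $e$ from the notation. Consider the finite-dimensional space of arrays $(\mathsf y_i,\mathsf z_i,\mathsf b_i)_{i\in D}$, where $\mathsf y_i$ is a function on $I_i$, $\mathsf z_i$ is a function on $\{u:z_i(u)>0\}$, and $\mathsf b_i\in\R$. For each large $T$, an array encodes the marginals that have $\mathsf y_i(x)$ at $x$, $\mathsf z_i(u)$ at $T-u$, and mass $\mathsf b_i$ spread evenly over $(R,T-R)$.

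Let $W_T$ be the subspace on which these marginals have a common mass $m$ and first moments summing to $Tm$. After the last equation is divided by $T$, the equations defining $W_T$ converge to
\[
\sum_x\mathsf y_i(x)+\sum_u\mathsf z_i(u)+\mathsf b_i=m\quad(i\in D),\qquad\sum_i\Bigl(\sum_u\mathsf z_i(u)+\frac{\mathsf b_i}2\Bigr)=m .
\]
Call the limiting subspace $W_\infty$. Then $\dim W_T\le\dim W_\infty$ for large $T$. Our target $\nu$ is encoded by some $\tau_T\in W_T$, and $\tau_T\to\tau=(y_i,z_i,2\delta w)_{i\in D}$.

We use two kinds of nonnegative measures on $\{v\in\N^D:|v|=T\}$.
\begin{itemize}
\item A \emph{corner} is indexed by $j$ and $u$ with $z_j(u)>0$. It is the unit mass at $v_j=T-u$, $v_{-j}=\pi^j(u)$.
\item A \emph{segment} is indexed by a pair $\{j,j'\}\subset D$ and a vector $x\in\prod_{i\ne j,j'}I_i$. It gives mass $1/T$ to every point with $v_i=x_i$ for $i\ne j,j'$ and with $v_j,v_{j'}>R$. These points miss the values $v_j=T-u$ with $R<u\le R+|x|$. For each such $u$, we add mass $1/T$ at one point with $v_j=T-u$ and $v_i\in I_i$ for all $i\ne j$. Such a point exists because $\sum_{i\ne j}a_i\le R<u\le dR$. We do the same for $j'$.
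\end{itemize}
The marginals of each of these measures are encoded by an element of $W_T$; for corners this uses \eqref{eq:dem}. The array of a corner does not depend on $T$. The array of a segment converges to the one with $\mathsf b_j=\mathsf b_{j'}=1$, $\mathsf y_i=\delta_{x_i}$ for $i\ne j,j'$, and all other entries zero.

These limits span $W_\infty$. Indeed, subtracting multiples of corners from an element of $W_\infty$ removes $\mathsf z$. Since $|D|\ge3$, the indicator vectors of pairs span $\R^D$, so subtracting multiples of segments removes $\mathsf b$. The equations then force each $\mathsf y_i$ to have mass zero. Such functions are generated by differences of segments whose indices differ only in $x_i$.

Moreover, $\tau$ is a combination of all the limits with strictly positive coefficients. Give the corner $(j,u)$ the coefficient $z_j(u)$. By \eqref{eq:surplus} and \eqref{eq:dem}, the remainder $y_i-\operatorname{dem}_i$ equals $(d-1)\delta w\,q_i$, where $q_i$ is a probability distribution with full support on $I_i$. Give the segment $(\{j,j'\},x)$ the coefficient $(2\delta w/d)\prod_{i\ne j,j'}q_i(x_i)$. Each $i$ belongs to $d$ pairs and lies outside $d(d-1)/2$ pairs. So the segments supply exactly $\mathsf b_i=2\delta w$ and the remainder in $\mathsf y_i$.

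Choose a basis of $W_\infty$ among the limits. For large $T$, the corresponding arrays form a basis of $W_T$, with uniformly bounded coordinate maps. The coefficients just constructed represent $\tau_T$ up to an error in $W_T$ that tends to zero. Correcting the coefficients of the basis elements removes this error and keeps all coefficients positive. The resulting combination of corners and segments is $H_e\ge0$.
\end{proof}

\subsection*{The Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the only-if direction. Take a supporting system from Lemma~\ref{lem:series}. Let $r(e)$, $r(c)$ and $r_1(cb)$ be the orders of $F_e$, $G_c$ and $G_{cb}(X,0)$. Let $r_2(cb)$ and $r_3(cb)$ be the order and the least $X$-exponent of $G_{cb}(X,Y)-G_{cb}(X,0)$, with value $\infty$ if this series is zero. Conditions (R1)--(R3) and completeness follow from (P1)--(P3) and the fact that every trembler's exponent is at least one.

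Fix a stage $k$. Let $w$ and $\nu$ be the masses and marginals of the degree-$k$ parts of the $F_e$. The terms of least degree in a positive series have positive coefficients, so \eqref{eq:dict} gives (L1). If $r_1(cb)\ge k$ and $r_2(cb)\ge k$, then $G_{cb}$ has no terms of degree below $k$. Hence, for every strictly positive function $\phi$, the vectors
\[
y=\sum_{0<x<k}\phi(x)\nu(x),\qquad z=\sum_{0<x<k}\phi(k-x)\nu(x)
\]
are regular. They are also matched. Taking $\phi(x)=1-x/k$ and $h=z$ gives (L2). Taking $\phi(x)=M^{-x}$ with $M\ge1$ gives (L3), because $k-v_j\ge v_i+1$ at every degree-$k$ exponent of a large event.

For (L4), take $\theta>0$ small and put
\[
\alpha_{e,i}=[X^k]F_e(X;\theta),\qquad\beta_{e,i}=[Y^k]F_e(\theta;Y).
\]
This pair is matched, and
\[
C_{cb}(\alpha)=[X^k]\bigl(G_{cb}(X,\theta)-G_{cb}(X,0)\bigr),\qquad C_{cb}(\beta)=[Y^k]G_{cb}(\theta,Y).
\]
By (P2), the least values of $v_i$ and $|v_{-i}|$ among the exponents of $F_e$ are $r(e_i)$ and $r(e_{-i})$. By (P3), the least $Y$-exponent of $G_{cb}$ is $r(c)$. If $r_1(cb)>k$ and $r_3(cb)\ge k$, then all $X$-exponents of $G_{cb}$ are at least $k$. So each of the four quantities vanishes when its rank exceeds $k$. When its rank equals $k$, its lowest-order term in $\theta$ comes from minimal exponents and is positive.

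Finally, if $r(e_i)=k$, the order of $\alpha_{e,i}$ in $\theta$ is $\min\{|v_{-i}|:v\in U(F_e),\,v_i=k\}$. Project a minimizer on $J$, where $\{i\}\subsetneq J\subsetneq D(e)$. By (P2), $\alpha_{e_J,i}$ has strictly smaller order. Thus $\alpha_{e_J,i}/\alpha_{e,i}\to\infty$ as $\theta\to0$, which proves (L4).

\medskip
For the if-direction, take a complete certificate and number its stages $1,\dots,K$. We construct a supporting system of polynomials in three steps. Throughout, we maintain (P1) and the inclusion
\begin{equation}\label{eq:incl}
v\in U(F_e)\ \Longrightarrow\ v_J\in U(F_{e_J})\qquad(\emptyset\ne J\subseteq D(e)).
\end{equation}
We repeatedly use the following observation. A polynomial $F$ stays positive if we add terms whose degrees exceed $\deg F$, provided each has a positive coefficient or an exponent in $U(F)$.

\emph{Step 1: stacking the stages.} Put $T_0=0$ and $T_\infty=\infty$. For $k=1,\dots,K$, take the family from Lemma~\ref{lem:stage} and multiply all its exponents by $T_{k-1}+1$. We obtain a homogeneous family $(H^k_e)$ of some degree $T_k$, in which every coordinate of every exponent exceeds $T_{k-1}$. Set $F_e=\sum_kH^k_e$.

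Then $F_e$ is positive and nonzero, and its minimal exponents are those of $H_e^{r(e)}$. Condition (R2) gives \eqref{eq:incl}. By \eqref{eq:dict} and (L1), $G_c$ is positive of order $T_{r(c)}$.

Consider $G_{cb}$, and let $k=\min\{r_1(cb),r_2(cb)\}$. Stages before $k$ contribute nothing. If $k<\infty$, stage $k$ contributes a nonzero polynomial with nonnegative coefficients. Its monomials divide every later monomial that involves $Y$. The first pure power of $X$ to appear is $X^{T_{r_1(cb)}}$, with positive coefficient. So $G_{cb}$ is positive. By (R2) and (R3), all its $Y$-exponents are at least $T_{r(c)}$. If $c$ is strict, completeness shows that this bound is attained. By completeness and (R3), $G_{cb}=0$ only if $r(c)=r_1(cb)=r_3(cb)=\infty$.

\emph{Step 2: the largest trembles.} We process $k=1,\dots,K$ in order. After stage $k$ has been processed, the following will hold for every slot:
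\begin{equation}\label{eq:inv}
\begin{aligned}
r(e_i)\le k\ &\Longrightarrow\ \text{some }v\in U(F_e)\text{ has }v_i=T_{r(e_i)},\\
r(e_{-i})\le k\ &\Longrightarrow\ \text{some }v\in U(F_e)\text{ has }|v_{-i}|=T_{r(e_{-i})}.
\end{aligned}
\end{equation}

Apply Lemma~\ref{lem:order} to (L4) at stage $k$. The forms are the quantities that (L4) requires to be positive, and $\alpha_{e_J,i}$ precedes $\alpha_{e,i}$. We perform one \emph{round} for each term $(\alpha,\beta)$ of the resulting sequence, in order. In a round, choose $\Delta$ larger than $T_K$ and than all degrees used so far. Then choose $T$ much larger, with $T-T_k$ divisible by $n!$. Let
\[
\phi=\delta_{T_k}-2\delta_{T_k+\Delta}+\delta_{T_k+2\Delta},\qquad\nu(x)=\phi(x)\alpha+\phi(T-x)\beta .
\]
In every slot, $\nu$ has zero mass and zero first moment. To each joint event we add a homogeneous polynomial of degree $T$ with marginals $\nu$. Events with one trembler receive nothing.

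The polynomial for $e$ includes the following \emph{marked} terms, whenever their coefficients are positive.
\begin{enumerate}[label=(\alph*)]
\item If $r(e_i)=k$: coefficient $\alpha_{e,i}$ at the point with $v_i=T_k$ and all other coordinates equal.
\item If $r(e_{-j})=k$: coefficient $\beta_{e,j}$ at a point with $v_j=T-T_k$ and with $v_{-j}$ an exponent of $H^k_{e_{-j}}$.
\end{enumerate}
We claim that all its other terms can be placed in the current set $U(F_e)$.

Suppose $e$ has two tremblers $i,j$. The marginals are consistent because $(\alpha,\beta)$ is matched, and they determine the polynomial. Term (a) for $i$ coincides with term (b) for $j$ and is counted once. Any other term either has both coordinates at least $\Delta$, or has $v_i=T_k$ for a trembler $i$ with $r(e_i)<k$. In both cases it lies in $U(F_e)$, in the second by \eqref{eq:inv}.

Suppose $e$ is large. Subtract the marginals of the marked terms from $\nu$. The remainder satisfies the mass and moment conditions of Lemma~\ref{lem:signed}. In slot $i$, its atoms outside $[\Delta,T-\Delta]$ are of three kinds:
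\begin{itemize}
\item an atom at $T_k$ coming from $\alpha$, only if $r(e_i)<k$;
\item an atom at $T-T_k$ coming from $\beta$, only if $r(e_{-i})<k$;
\item an atom in $(T_{k-1},T_k)$ coming from a term (b) with $j\ne i$, in which case $r(e_i)<r(e_{-j})=k$.
\end{itemize}
By \eqref{eq:inv} for the earlier stages, all atoms lie in the intervals of Lemma~\ref{lem:signed} for $U=U(F_e)$. That lemma proves the claim.

So $F_e$ stays positive, and $U(F_e)$ grows only through the marked terms. These terms preserve \eqref{eq:incl}, as we now verify for each proper subset $J$.

For a term (a), the projection on a set $J\not\ni i$ has all coordinates above $\Delta$. The projection on $\{i\}$ is $T_k=T_{r(e_i)}$. If $\{i\}\subsetneq J\subsetneq D(e)$, then orderliness provides a term (a) for $(e_J,i)$ in an earlier round, and the projection lies above it.

For a term (b), projections on sets $J\not\ni j$ are covered by Step~1, and the projection on $\{j\}$ exceeds $\Delta$. If $\{j\}\subsetneq J\subsetneq D(e)$, then $r(e_{J\setminus\{j\}})<k$. By \eqref{eq:inv}, $F_{e_J}$ has an exponent whose coordinates other than $j$ are at most $T_{k-1}$, and whose $j$th coordinate is below $\Delta$. The projection lies above that exponent.

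Since the sequence reaches all forms, the marked terms establish \eqref{eq:inv} for stage $k$.

By \eqref{eq:dict}, a round leaves $G_c$ unchanged. It adds to $G_{cb}$ the terms
\[
C_{cb}(\alpha)X^{T_k}Y^{T-T_k}+C_{cb}(\beta)X^{T-T_k}Y^{T_k},
\]
together with multiples of $C_{cb}(\alpha)$ and $C_{cb}(\beta)$ at exponents with both coordinates above $\Delta$. If $G_{cb}=0$ after Step~1, then (L4) makes all these terms zero. Otherwise the additional terms lie in $U(G_{cb})$, and we only need to check the two displayed terms.
\begin{itemize}
\item If $r_1(cb)\le k$, the first term is divisible by $X^{T_{r_1(cb)}}$. If $r_1(cb)>k$ and $r_3(cb)\ge k$, its coefficient is nonnegative. If $r_1(cb)>k>r_3(cb)$, it is divisible by a positive term added at stage $r_3(cb)$.
\item The second term vanishes if $r(c)>k$. If $r(c)=k$, its coefficient is nonnegative, and it is positive in some round. If $r(c)<k$, it is divisible by a term with $Y$-exponent $T_{r(c)}$ that is already present.
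\end{itemize}
So $G_{cb}$ stays positive, and at the end of Step~2 its least $Y$-exponent is exactly $T_{r(c)}$. Conditions (P1) and (P3) now hold.

\emph{Step 3: completing the projections.} Write $U_e$ for the current $U(F_e)$, and take $L$ very large. For each event $e$, each $\emptyset\ne J\subsetneq D(e)$, and each minimal exponent $v_J$ of $F_{e_J}$, consider the point $p=(v_J,L,\dots,L)\in\N^{D(e)}$. By \eqref{eq:incl} and \eqref{eq:inv}, for every $i\in D(e)$ we have
\[
p_i\ge T_{r(e_i)}=\min_{v\in U_e}v_i,\qquad|p_{-i}|\ge T_{r(e_{-i})}=\min_{v\in U_e}|v_{-i}| .
\]
If $e$ has two tremblers, then $p\in U_e$ already. If $e$ is large, Lemma~\ref{lem:signed} provides a homogeneous polynomial with exponents in $U_e$ and the same marginals as $X^p$. Add to $F_e$ the monomial $X^p$ minus this polynomial.

By \eqref{eq:dict}, no $G_c$ or $G_{cb}$ changes. Each $F_e$ stays positive, and now
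\[
U(F_e)=\bigcup_{\emptyset\ne J\subseteq D(e)}U_{e_J}\times\{L,L+1,\dots\}^{D(e)\setminus J}.
\]
The sets $U_e$ satisfy \eqref{eq:incl} and contain every point with all coordinates at least $L$. So the new sets satisfy (P2). By Lemma~\ref{lem:series}, $\rho$ is a PCE.
\end{proof}

\subsection*{The Iterative Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
There are polynomially many items and slots, since there are at most $|S|^2$ events. Each $g_c(e)$ is a signed sum of at most $|S|$ payoff differences. So every linear program below has polynomial size. Fix a correlated equilibrium $\rho$ and a set $Z$ of prohibited items.

\emph{One stage.} Let $O$ be the set of items already ranked. An item outside $O\cup Z$ is \emph{eligible} if all the items that (R2) requires to precede it are in $O$. A set $P$ of eligible items is \emph{addable} if (L1)--(L4) hold when the items in $O$ have rank below $k$, those in $P$ have rank $k$, and all others have rank above $k$.

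To find the largest addable set, start with the set $P$ of all eligible items. Replace the strict inequalities for $(O,P)$ by weak ones, and omit the inequalities involving $M$. This gives three polyhedral cones, for $(w,h)$, $(y,z)$ and $(\alpha,\beta)$. Each form that is required to be positive belongs to the item whose rank it must fit. The inequalities involving $M$ define precedence relations, and these only link forms belonging to the same item. Compute the reachable forms by Lemma~\ref{lem:order}. Delete from $P$ every item that has an unreachable form, and repeat.

When no item is deleted, $P$ is addable by Lemma~\ref{lem:order}. No member of an addable set $P'\subseteq P$ is ever deleted. To see this, note that enlarging $P'$ to $P$ only changes some requirements ``$=0$'' to ``$\ge0$'' and waives some conditions on $C_{cb}(\alpha)$. So the orderly sequences for $P'$ lie in the cones for $P$, remain orderly, and reach every form belonging to an item of $P'$. The final set is therefore the largest addable set.

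\emph{All stages.} Start with $O$ equal to the set of strict comparisons, and add largest addable sets until none is nonempty. Call the result $O(Z)$. If $P$ is addable to $O$ and $O'\supseteq O$, then $P\setminus O'$ is addable to $O'$, using the same vectors. By induction on stages, $O(Z)$ contains all finitely ranked items of any certificate that gives rank $\infty$ to the items in $Z$.

Initially, let $Z$ consist of the first copies of the pairs $cb$ with $c$ not strict. Every certificate gives these items rank $\infty$. Suppose that $c$ is not strict, is not yet prohibited, and has a pair $cb$ whose second copy is missing from $O(Z)$. Then every certificate has $r_2(cb)=\infty$. By (R3), every certificate gives rank $\infty$ to $c$ and to all copies of all its pairs. Add these items to $Z$ and recompute.

Each comparison causes at most one restart. When there are no more restarts, the ranking just constructed satisfies (R3), so it is a certificate. Its set $O^*$ of finitely ranked items contains that of every certificate. By Theorem~\ref{thm:main}, $\rho$ is a PCE if and only if this certificate is complete. Since testing for correlated equilibrium is immediate, this proves (i).

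\emph{The face.} We maintain a face $\Phi$ containing all PCEs, starting with the whole polytope. Find $\rho\in\operatorname{relint}\Phi$ by linear programming, and compute $O^*$ for $\rho$. All points of $\operatorname{relint}\Phi$ have the same support and the same strict comparisons, and hence the same certificates. So if $\rho$ is a PCE, we are done.

Otherwise, $O^*$ misses an event $(s,t)$ or the first copy of a pair $cb$ with $c$ strict. Let $\rho'$ be any PCE. Since $\rho'\in\Phi$, its support and its set of strict comparisons are contained in those of $\rho$. A complete certificate for $\rho'$ yields a certificate for $\rho$ as follows. Give rank $\infty$ and zero coordinates to the additional events, and give rank $0$ to the additional strict comparisons. The latter change only removes restrictions.

It follows that $\rho'(s)=0$ in the first case, and $\gamma_c(\rho')=0$ in the second. Imposing this equation on $\Phi$ gives a proper face that still contains all PCEs. PCEs exist, so the process stops after at most $|S|$ iterations. This proves (ii). For real payoffs, the same argument proves the existence of $\Phi$.
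\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Certificates depend on $\rho$ only through its support and its strict comparisons. These are constant on the relative interior of each face, and convexity was noted in Section~\ref{sec:prelim}. For the second assertion, there are finitely many supports, sets of strict comparisons, and rankings up to order. For each choice, (L1)--(L4) form a first-order statement about the payoffs in the ordered field of real numbers. The conclusion follows from Theorem~\ref{thm:main} and the Tarski--Seidenberg theorem, by which every set defined by such a statement is semi-algebraic \citep{BCR1998}.
\end{proof}

\end{document}
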